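\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Subordination of holomorphic semigroups]
{On subordination of holomorphic semigroups: a proof by Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Gomilko and Tomilov that
subordination by an arbitrary Bernstein function preserves the holomorphy of
a bounded $C_0$-semigroup on a Banach space, its sector of holomorphy, and
its sectorial boundedness. The point is that bounds of Widder type for the
derivatives of $e^{-tA}/t$ pass to $e^{-t\psi(A)}/t$ with the same constants.
No resolvents, functional calculi or complex values of $\psi$ are used, and
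the resulting estimate is explicit and independent of $\psi$.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the stability of holomorphic semigroups under
subordination in the sense of Bochner and Phillips.

To each Bernstein function $\psi$ there corresponds a convolution semigroup
$(\mu_t)_{t\ge0}$ of subprobability measures on $[0,\infty)$ with Laplace
transforms $e^{-t\psi}$. If $-A$ generates a bounded $C_0$-semigroup on a
Banach space $X$, then the averages
\begin{equation}\label{sub}
e^{-t\psi(A)}x=\int_{[0,\infty)}e^{-sA}x\,\mu_t(ds),
\qquad x\in X,\quad t\ge0,
\end{equation}
again form a bounded $C_0$-semigroup, whose generator is denoted by
$-\psi(A)$.

Kishimoto and Robinson \cite{KR} asked whether holomorphy survives this
operation. Berg, Boyadzhiev and deLaubenfels \cite{BBL} obtained partial
answers, in particular for complete Bernstein functions, and raised the
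question of the angle. Both problems were settled by Gomilko and Tomilov in
\cite[Theorem 1.1]{GT}. The statement below is their theorem, supplemented
by an explicit bound.

\begin{thm}\label{main}
Let $-A$ generate a bounded $C_0$-semigroup on a complex Banach space $X$,
let $\psi$ be a Bernstein function, and let $\theta\in(0,\pi/2]$.
\begin{itemize}
\item[(i)] If $(e^{-tA})_{t\ge0}$ is a sectorially bounded holomorphic
semigroup of angle $\theta$, then so is $(e^{-t\psi(A)})_{t\ge0}$. Moreover,
if $|\arg z|=\phi<\beta<\theta$, then
\begin{equation}\label{bound}
\|e^{-z\psi(A)}\|\le
\frac{\cos\phi}{(1-\sin\phi)(1-\sin\phi/\sin\beta)}\,
\sup_{|\arg w|<\beta}\|e^{-wA}\|.
\end{equation}
\item[(ii)] If $(e^{-tA})_{t\ge0}$ is a holomorphic semigroup of angle
$\theta$, then so is the bounded semigroup $(e^{-t\psi(A)})_{t\ge0}$.
\end{itemize}
\end{thm}

The proof in \cite{GT} compares the resolvent of $\psi(A)$ with that of a
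complete Bernstein function of $A$, and it combines three functional calculi.
Batty, Gomilko and Tomilov later derived the preservation of sectorial
boundedness and of the angle from an integral representation of the resolvent
\cite{BGT1}, from a Besov algebra calculus \cite{BGT2}, and from a
Hardy--Sobolev calculus on sectors \cite{BGT3}. The last of these
derivations is short, but it rests on the construction of the calculus and on
its compatibility with the other definitions of $\psi(A)$. All of these
arguments estimate $\psi$ off the real axis and then transfer the estimates
to the resolvent of $\psi(A)$.

The work closest to ours is the note \cite{GTY} by Gomilko and Tomilov. There
the first derivative of $e^{-t\psi(A)}$ is estimated on the real axis by
means of positivity and the inequality
$\int_0^\infty\psi'e^{-t\psi}\,dr\le1/t$. This yields holomorphy in some
sector, and it is left open in \cite{GTY} whether such a method can recover
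the angle. Likewise, the recent simplified proof of the discrete analogue in
\cite[Section 8]{BoGT} does not retain quantitative control of the Stolz
type, which plays the role of the angle there.

We take over from \cite{GTY} the use of positivity and of the substitution
$u=\psi(r)$. The new step is to divide the semigroup by the time variable.
After that, derivatives of all orders can be treated at once and with no loss
in the constants: the inequalities
\begin{equation}\label{widder}
\Bigl\|\frac{d^n}{dt^n}\,\frac{e^{-tA}}{t}\Bigr\|\le c_n\,\frac{n!}{t^{n+1}},
\qquad t>0,\quad n\ge0,
\end{equation}
with $c_n\ge1$, remain true when $A$ is replaced by $\psi(A)$. Cauchy's
inequalities provide \eqref{widder} for $A$, and summing the Taylor series
for $\psi(A)$ gives back the whole sector. For $c_n$ independent of $n$,
conditions of the form \eqref{widder} are familiar from Widder's description
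of the Laplace transforms of bounded functions \cite[Chapter VII]{W}, but we
shall not need that result.

Section~\ref{notation} fixes the terminology. In Section~\ref{bernstein} we
verify three identities for measures attached to $\psi$, and in
Section~\ref{derivatives} we deduce the stability of \eqref{widder}.
Theorem~\ref{main} is proved in Section~\ref{results}.

\section{Notations and conventions}\label{notation}

We write $\mathcal L(X)$ for the algebra of bounded operators on $X$, and
$\Sigma_\beta:=\{z\in\C\setminus\{0\}:|\arg z|<\beta\}$.

As usual (see \cite[Section 3.7]{ABHN}), a $C_0$-semigroup is
\emph{holomorphic of angle $\theta$} if it has a holomorphic
$\mathcal L(X)$-valued extension to $\Sigma_\theta$ which is bounded on
$\Sigma_\beta\cap\{|z|\le1\}$ for each $\beta<\theta$. It is
\emph{sectorially bounded} if the extension is bounded on all of
$\Sigma_\beta$ for each $\beta<\theta$. The word ``bounded'' alone refers to
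boundedness on $[0,\infty)$.

All measures are positive Borel measures on $[0,\infty)$, and $*$ is their
convolution. We put $\widehat m(r):=\int_{[0,\infty)}e^{-rs}\,m(ds)$ for
$r>0$. The Laplace transform turns convolutions into products, and a measure
whose transform is finite on $(0,\infty)$ is determined by it. Integrals of
vector-valued functions are Bochner integrals.

\section{Bernstein functions and associated measures}\label{bernstein}

We need only the two standard descriptions of a Bernstein function $\psi$,
for which see \cite[Theorems 3.2 and 5.2]{SSV}. First,
\begin{equation}\label{LK}
\psi(r)=a+br+\int_{(0,\infty)}(1-e^{-rs})\,\nu(ds),\qquad r>0,
\end{equation}
where $a,b\ge0$ and $\int_{(0,\infty)}\min(1,s)\,\nu(ds)<\infty$. Second,
there is a vaguely continuous convolution semigroup $(\mu_t)_{t\ge0}$ of
subprobability measures with $\widehat\mu_t=e^{-t\psi}$. That \eqref{sub}
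then defines a bounded $C_0$-semigroup is the classical starting point of the
theory, see \cite{Ph} or \cite[Proposition 13.1]{SSV}.

From now on $\psi$ is fixed. It is nondecreasing, and we denote its limits at
$0$ and $\infty$ by $\psi(0)=a$ and $\psi(\infty)\le\infty$. Letting
$r\to\infty$ in $\widehat\mu_t(r)$, we see that
\begin{equation}\label{atom}
\mu_t(\{0\})=e^{-t\psi(\infty)},\qquad t>0.
\end{equation}

By \eqref{LK}, the measures
\[
\tau(ds):=b\,\delta_0(ds)+s\,\nu(ds),\qquad
\kappa(ds):=b\,\delta_0(ds)+\bigl(a+\nu((s,\infty))\bigr)\,ds
\]
have the transforms $\widehat\tau(r)=\psi'(r)$ and
$\widehat\kappa(r)=\psi(r)/r$. For $n\ge0$ and $t>0$ define
$m_{n,t}:=\tau*\kappa^{*n}*\mu_t$, where $\kappa^{*0}=\delta_0$. Thus
\begin{equation}\label{mhat}
\widehat m_{n,t}(r)=r^{-n}\,\psi'(r)\,\psi(r)^n\,e^{-t\psi(r)},\qquad r>0.
\end{equation}
Since $t\mapsto\mu_t$ is vaguely continuous, $t\mapsto m_{n,t}(E)$ is
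measurable for every Borel set $E$.

\begin{lemma}\label{measures}
For all $n\ge0$ and $t>0$,
\begin{align}
s\,\mu_t(ds)&=t\,m_{0,t}(ds),\label{one}\\
\int_t^\infty m_{n+1,v}(ds)\,dv&=m_{n,t}([0,s])\,ds,\label{two}\\
\int_{[0,\infty)}\frac{n!}{s^{n+1}}\,m_{n,t}(ds)
&=\int_{\psi(0)}^{\psi(\infty)}u^ne^{-tu}\,du\le\frac{n!}{t^{n+1}}.
\label{three}
\end{align}
In particular, $m_{n,t}(\{0\})=0$.
\end{lemma}

\begin{proof}
If $\psi\equiv0$, then $\mu_t=\delta_0$ and $m_{n,t}=0$, and the claims are
trivial. Otherwise $\psi>0$ on $(0,\infty)$.

Both sides of \eqref{one} have the Laplace transform
$-(e^{-t\psi})'=t\psi'e^{-t\psi}$. Both sides of \eqref{two} have the
transform $\widehat m_{n,t}(r)/r$; for the left-hand side this follows from
\eqref{mhat} and $\int_t^\infty\psi e^{-v\psi}\,dv=e^{-t\psi}$. Finally,
$n!/s^{n+1}=\int_0^\infty r^ne^{-rs}\,dr$, with the value $\infty$ at $s=0$.
By Tonelli's theorem, the left-hand side of \eqref{three} therefore equals
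\[
\int_0^\infty r^n\,\widehat m_{n,t}(r)\,dr
=\int_0^\infty\psi(r)^ne^{-t\psi(r)}\psi'(r)\,dr,
\]
and it remains to substitute $u=\psi(r)$.
\end{proof}

The identity \eqref{one} is well known in the theory of infinitely divisible
distributions, see \cite[Chapter III]{SvH}.

\section{Derivative estimates for subordinate functions}\label{derivatives}

The semigroup law plays no part in the main estimate. So let $Y$ be a complex
Banach space, and for a bounded function $f:[0,\infty)\to Y$, continuous on
$(0,\infty)$, put
\[
f_\psi(t):=\int_{[0,\infty)}f(s)\,\mu_t(ds),\qquad t>0.
\]

\begin{prop}\label{key}
Let $f:[0,\infty)\to Y$ be infinitely differentiable on $(0,\infty)$, and let
$g(s):=f(s)/s$. Suppose that there are constants $c_n\ge\|f(0)\|$ such that
\[
\|g^{(n)}(s)\|\le c_n\,\frac{n!}{s^{n+1}},\qquad s>0,\quad n\ge0.
\]
Then $G(t):=f_\psi(t)/t$ is infinitely differentiable on $(0,\infty)$, and
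\[
\|G^{(n)}(t)\|\le c_n\,\frac{n!}{t^{n+1}},\qquad t>0,\quad n\ge0.
\]
\end{prop}

\begin{proof}
Set $G_n(t):=\int_{(0,\infty)}g^{(n)}(s)\,m_{n,t}(ds)$. By \eqref{three},
\begin{equation}\label{Gn}
\|G_n(t)\|\le\int_{(0,\infty)}\|g^{(n)}(s)\|\,m_{n,t}(ds)
\le c_n\int_{\psi(0)}^{\psi(\infty)}u^ne^{-tu}\,du
\le c_n\frac{n!}{t^{n+1}}.
\end{equation}
The assumption on $g$ gives $\int_w^\infty g^{(n+1)}(s)\,ds=-g^{(n)}(w)$ for
$w>0$. Hence, by \eqref{two} and Fubini's theorem,
\begin{align*}
\int_t^\infty G_{n+1}(v)\,dv
&=\int_0^\infty g^{(n+1)}(s)\,m_{n,t}([0,s])\,ds\\
&=\int_{(0,\infty)}\int_w^\infty g^{(n+1)}(s)\,ds\,m_{n,t}(dw)=-G_n(t).
\end{align*}
To justify the use of Fubini's theorem, replace $g^{(n+1)}$ by its norm. The
three integrals are then equal by Tonelli's theorem, and the first is at most
$c_{n+1}\int_t^\infty(n+1)!\,v^{-n-2}\,dv<\infty$ by \eqref{Gn}.

It follows that every $G_n$ is continuous, and then that $G_n'=G_{n+1}$. On
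the other hand, \eqref{one} and \eqref{atom} give
$f_\psi(t)=tG_0(t)+e^{-t\psi(\infty)}f(0)$, that is,
\[
G(t)=G_0(t)+f(0)\int_{\psi(\infty)}^\infty e^{-tu}\,du,
\]
where the last integral is zero if $\psi(\infty)=\infty$. Differentiating $n$
times and using \eqref{Gn}, we obtain
\[
\|G^{(n)}(t)\|\le c_n\int_{\psi(0)}^{\psi(\infty)}u^ne^{-tu}\,du
+\|f(0)\|\int_{\psi(\infty)}^\infty u^ne^{-tu}\,du
\le c_n\frac{n!}{t^{n+1}}.\qedhere
\]
\end{proof}

\begin{remark}
The division by $s$ is what produces the factor $\psi'$ in \eqref{mhat}. If
one differentiates $f_\psi$ itself and uses only
$\|f^{(n)}(s)\|\le C_ns^{-n}$, the same computation leads to
$\int_0^\infty\psi(r)^ne^{-t\psi(r)}\,dr/r$. This integral diverges, for
instance, for every bounded $\psi\not\equiv0$.
\end{remark}

\section{Main results: holomorphy and preservation of sectors}\label{results}

We first show that subordination acts on bounded holomorphic functions
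without shrinking the sector.

\begin{thm}\label{functions}
Let $\beta\in(0,\pi/2)$, and let $f:\Sigma_\beta\cup\{0\}\to Y$ be
holomorphic in $\Sigma_\beta$ and satisfy $\|f\|\le M$ on
$\Sigma_\beta\cup\{0\}$. Then $f_\psi$ extends holomorphically to
$\Sigma_\beta$, and
\[
\|f_\psi(z)\|\le\frac{M\cos\phi}{(1-\sin\phi)(1-\sin\phi/\sin\beta)},
\qquad |\arg z|=\phi<\beta.
\]
\end{thm}

\begin{proof}
Let $\rho:=\sin\beta$. For $s>0$ the disc $D_s:=\{z:|z-s|<\rho s\}$ lies in
$\Sigma_\beta$, so $\|f^{(k)}(s)\|\le Mk!\,(\rho s)^{-k}$ by Cauchy's
inequalities. By the Leibniz rule, $g(s)=f(s)/s$ satisfies
\[
\frac{s^{n+1}}{n!}\,\|g^{(n)}(s)\|
=\Bigl\|\sum_{k=0}^n(-1)^{n-k}\frac{s^kf^{(k)}(s)}{k!}\Bigr\|
\le M\sum_{k=0}^n\rho^{-k}=:c_n.
\]
Note that $c_n\ge M\ge\|f(0)\|$ and
\begin{equation}\label{series}
\sum_{n=0}^\infty c_nq^n=\frac{M}{(1-q)(1-q/\rho)},\qquad 0\le q<\rho.
\end{equation}

By Proposition~\ref{key}, the function $G(t)=f_\psi(t)/t$ satisfies
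$\|G^{(n)}(t)\|/n!\le c_nt^{-n-1}$. In view of \eqref{series}, its Taylor
series at $t>0$ converges in $D_t$. Moreover, at a point $v>0$ the remainder
after $n$ terms has norm at most $c_n|v-t|^n/\min(v,t)^{n+1}$, which tends to
$0$ when $v$ is close to $t$. So $G$ is real analytic, and the series
represents $G$ on $D_t\cap(0,\infty)$. If two discs $D_t$ meet, then their
intersection is convex and contains a real interval, so the two series agree
there. Thus $G$ extends holomorphically to $\bigcup_{t>0}D_t$.

Given $z$ with $|\arg z|=\phi<\beta$, take $t:=|z|/\cos\phi$. Then
$|z-t|=t\sin\phi$, so $z\in D_t$. Hence the discs cover $\Sigma_\beta$, and
the extension $zG(z)$ of $f_\psi$ satisfies
\[
\|zG(z)\|\le\frac{|z|}{t}\sum_{n=0}^\infty c_n\sin^n\phi.
\]
Since $|z|/t=\cos\phi$, the estimate follows from \eqref{series}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) For $\beta\in(0,\theta)$ apply Theorem~\ref{functions} with
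$Y=\mathcal L(X)$, $f(z)=e^{-zA}$ and $M=\sup_{\Sigma_\beta}\|f\|$. Here
$\|f(0)\|\le M$ by strong continuity, and $f_\psi(t)=e^{-t\psi(A)}$ by
\eqref{sub}. The extensions obtained for different $\beta$ agree by the
identity theorem. They define a holomorphic extension to $\Sigma_\theta$
which satisfies \eqref{bound}, and is therefore bounded in each smaller
sector.

(ii) As in \cite{GT}, we shift the generator and check that this changes
$\psi(A)$ only by a bounded operator. Fix $\beta\in(0,\theta)$, and let $K>1$
be a bound for $\|e^{-zA}\|$ on $\Sigma_\beta\cap\{|z|\le1\}$. By the
identity theorem, $e^{-zA}=(e^{-(z/k)A})^k$ for all integers $k\ge1$. Taking
$k=\lceil|z|\rceil$, we get $\|e^{-zA}\|\le K^{|z|+1}$ on $\Sigma_\beta$.
Hence, with $d:=(\log K)/\cos\beta$, the function $f(z):=e^{-dz}e^{-zA}$ is
bounded on $\Sigma_\beta\cup\{0\}$.

By \eqref{LK}, the measure
$\sigma(ds):=bd\,\delta_0(ds)+(1-e^{-ds})\,\nu(ds)$ is finite, and
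$\widehat\sigma(r)=\psi(r+d)-\psi(r)$. Thus
$e^{-t\psi(r)}=e^{-t\psi(r+d)}e^{t\widehat\sigma(r)}$, which means that
\[
\mu_t=\widetilde\mu_t*\sum_{k=0}^\infty\frac{t^k}{k!}\,\sigma^{*k},
\qquad\text{where}\quad\widetilde\mu_t(ds):=e^{-sd}\mu_t(ds).
\]
Integration of the bounded semigroup $(e^{-sA})_{s\ge0}$ takes convolutions
of finite measures to products of operators. Therefore
\[
e^{-t\psi(A)}=f_\psi(t)\,e^{tB},\qquad
B:=\int_{[0,\infty)}e^{-sA}\,\sigma(ds)\in\mathcal L(X).
\]
By Theorem~\ref{functions}, $f_\psi(z)e^{zB}$ is a holomorphic extension of
$e^{-t\psi(A)}$ to $\Sigma_\beta$, and it is bounded on
$\Sigma_{\beta'}\cap\{|z|\le1\}$ for every $\beta'<\beta$. Since
$\beta<\theta$ was arbitrary, (ii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander,
\emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed.,
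Birkh\"auser, Basel, 2011.

\bibitem{BGT1} C. Batty, A. Gomilko and Yu. Tomilov,
\emph{Resolvent representations for functions of sectorial operators},
Adv. Math. \textbf{308} (2017); arXiv:1602.00494.

\bibitem{BGT2} C. Batty, A. Gomilko and Yu. Tomilov,
\emph{A Besov algebra calculus for generators of operator semigroups and
related norm-estimates}, Math. Ann. \textbf{379} (2021); arXiv:1810.11799.

\bibitem{BGT3} C. Batty, A. Gomilko and Yu. Tomilov,
\emph{Functional calculi for sectorial operators and related function
theory}, J. Inst. Math. Jussieu \textbf{22} (2023); arXiv:2101.05083.

\bibitem{BBL} C. Berg, K. Boyadzhiev and R. deLaubenfels,
\emph{Generation of generators of holomorphic semigroups},
J. Austral. Math. Soc. Ser. A \textbf{55} (1993), 246--269.

\bibitem{BoGT} A. Borichev, A. Gomilko and Yu. Tomilov,
\emph{Beurling--Kato theory, Hardy--Sobolev calculus and Ritt operators},
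preprint (2026), arXiv:2607.10507.

\bibitem{GT} A. Gomilko and Yu. Tomilov,
\emph{On subordination of holomorphic semigroups},
Adv. Math. \textbf{283} (2015); arXiv:1408.1417.

\bibitem{GTY} A. Gomilko and Yu. Tomilov,
\emph{Generation of subordinated holomorphic semigroups via Yosida's
theorem}, Oper. Theory Adv. Appl. \textbf{250}, Birkh\"auser, 2015;
arXiv:1410.1505.

\bibitem{KR} A. Kishimoto and D. W. Robinson,
\emph{Subordinate semigroups and order properties},
J. Austral. Math. Soc. Ser. A \textbf{31} (1981), 59--76.

\bibitem{Ph} R. S. Phillips,
\emph{On the generation of semigroups of linear operators},
Pacific J. Math. \textbf{2} (1952), 343--369.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek,
\emph{Bernstein Functions: Theory and Applications}, 2nd ed.,
de Gruyter, Berlin, 2012.

\bibitem{SvH} F. W. Steutel and K. van Harn,
\emph{Infinite Divisibility of Probability Distributions on the Real Line},
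Marcel Dekker, New York, 2004.

\bibitem{W} D. V. Widder, \emph{The Laplace Transform},
Princeton University Press, Princeton, 1941.

\end{thebibliography}

\end{document}
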